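\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Cg}{\langle \mathcal S_g\rangle}
\newcommand{\cl}[1]{\mathsf{#1}}

\begin{document}

\title{Isolation in Clique-Sums of Bounded Genus Bipartite Graphs,\\
and the Limits of Nonzero Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Log-space isolation of a perfect matching in a bipartite graph is usually
obtained from small edge weights under which no cycle has circulation zero.
We construct such weights in log-space for all clique-sums of graphs of bounded
orientable genus, even after a constant number of arbitrary vertices are added.
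No decomposition or embedding has to be given. This class contains the
$K_{3,3}$-free, $K_5$-free, single-crossing-minor-free and bounded genus graphs,
and on it bipartite perfect matching is in $\cl{SPL}$ and reachability is in
$\cl{UL}$. When an embedding is given, we extend the $\cl{SPL}$ bound from
logarithmic to polylogarithmic genus. Finally, we answer negatively the question
whether every class with an excluded minor admits such weights. They must be
superpolynomial on $K_6$-free graphs and exponential on projective-planar graphs.
\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph is a set of edges covering each vertex
exactly once. Its parallel complexity is closely tied to derandomization.
We consider three problems.
\begin{itemize}[noitemsep]
\item \textsc{Decision-PM}: does the graph have a perfect matching?
\item \textsc{Search-PM}: output one.
\item \textsc{Min-Weight-PM}: output a lightest one, for polynomially bounded
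input weights.
\end{itemize}
Mulmuley, Vazirani and Vazirani \cite{MVV87} solved them in randomized $\cl{NC}$
through the following notion.

\begin{definition}[\cite{MVV87}]
Edge weights are \emph{isolating} for a graph if at most one perfect matching
attains the minimum weight.
\end{definition}

Their Isolation Lemma says that small random weights are likely to be isolating.
If polynomially bounded isolating weights can be computed in log-space, then
\textsc{Decision-PM} lies in $\cl{SPL}$ \cite{ARZ99}, the class of languages
whose characteristic function is a log-space computable integer determinant.
For general graphs, the known deterministic constructions need quasi-polynomial
weights \cite{FGT16,ST17}. Bipartite matching has recently been placed in
$\cl{NC}$ \cite{CGGRT26,KS26} by an algebraic method, which is not known to give
log-space isolation or membership in $\cl{SPL}$.

Polynomial weights are known for special classes of bipartite graphs. Most of
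these constructions give every cycle a \emph{nonzero circulation}
(Section~\ref{sec:prelim}). Call a graph \emph{$H$-free} if it has no $H$ minor.
After planar graphs \cite{DKR10,TV12} and bounded genus graphs \cite{DKTV12},
Arora, Gupta, Gurjar and Tewari \cite{AGGT16} handled $K_{3,3}$-free and
$K_5$-free graphs. Bounded treewidth was treated in \cite{DKMTVZ20}. The
strongest result in this line is due to Datta, Gupta, Jain, Mukherjee, Sharma and
Tewari \cite{DGJMST21}. It covers $H$-free graphs for every $H$ that can be drawn
with one crossing, and they ask whether it extends to every $H$. For graphs given
with an embedding, \textsc{Decision-PM} is in $\cl{SPL}$ up to genus $O(\log n)$
\cite{GST20}, and also when there are polynomially many non-separating cycles
\cite{CGT26}.

Throughout, \emph{genus} means orientable genus. Let $\Cg$ be the class of graphs
obtained by repeated clique-sums, of any order, from graphs of genus at most $g$.

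\begin{theorem}\label{thm:main}
Fix $g,a\ge0$. Given a graph from which at most $a$ vertices can be deleted to
leave a member of $\Cg$, one can construct in log-space polynomially bounded
weights with nonzero circulation on every cycle. For a bipartite such graph, one
can therefore construct polynomially bounded isolating weights in log-space.
\end{theorem}

Only the graph is given as input. Together with \cite{ARZ99,DKR10,RA00,TV12},
the theorem has the usual consequences.

\begin{corollary}
For the bipartite graphs of Theorem~\ref{thm:main}, \textsc{Decision-PM} is in
$\cl{SPL}$, and \textsc{Search-PM} and \textsc{Min-Weight-PM} are in
$\cl{FL}^{\cl{SPL}}$. Directed reachability is in $\cl{UL}\cap\cl{coUL}$ when the
underlying undirected graph is as in Theorem~\ref{thm:main}.
\end{corollary}

Graphs of bounded treewidth are clique-sums of bounded size graphs, and
single-crossing-minor-free graphs are clique-sums of planar and bounded treewidth
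graphs \cite{RS93}. So Theorem~\ref{thm:main} contains the results of
\cite{AGGT16,DKMTVZ20,DGJMST21}, already for $a=0$. It goes strictly beyond them.
A chain of $\sqrt n$ toroidal grids, each of size $\sqrt n$ and glued along
edges, has genus $\Omega(\sqrt n)$ and, for large $n$, contains any fixed
single-crossing graph as a minor.

Our second result improves the genus bound of \cite{GST20}.

\begin{theorem}\label{thm:polylog}
Fix $c$. Given a bipartite graph with an embedding of genus at most $\log^c n$,
one can construct in log-space a list of polynomially bounded weight assignments,
at least one of which is isolating. For such inputs \textsc{Decision-PM} is in
$\cl{SPL}$.
\end{theorem}

Our third result answers the question of \cite{DGJMST21} in the negative. It also
shows that in Theorem~\ref{thm:main} the surfaces must be orientable, and that the
$a$ extra vertices cannot be allowed in each summand separately. A graph is
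\emph{apex} if deleting one vertex makes it planar.

\begin{theorem}\label{thm:lower}
Each of the following holds for infinitely many $n$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item On some $n$-vertex bipartite projective-planar graph, nonzero circulation
requires a weight of absolute value $2^{n^{\Omega(1)}}$.
\item On some $n$-vertex bipartite graph obtained by $2$-clique-sums of apex
graphs, nonzero circulation requires a weight of absolute value
$n^{\Omega(\log n/\log\log n)}$.
\end{enumerate}
\end{theorem}

The graphs in (i) are $H$-free whenever $H$ is not projective-planar. The graphs
in (ii) are $H$-free whenever $H$ is $3$-connected and not apex.

\begin{corollary}
The $K_h$-free graphs admit polynomially bounded weights with nonzero circulation
if and only if $h\le5$. The $K_{3,5}$-free graphs and the $K_{4,4}$-free graphs do
not admit them.
\end{corollary}

Lower bounds of this kind were known for complete bipartite graphs \cite{KLR19},
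and for oblivious isolation of paths in layered digraphs \cite{Hoz26}.
Theorem~\ref{thm:lower} limits the nonzero circulation method. It does not rule
out other ways of isolating a matching in these classes.

\paragraph{Main Idea:}
From \cite{AGGT16} we take the plan of projecting a cycle onto the nodes of a
component tree, and of arranging these nodes in a working tree of logarithmic
depth. There, the top node of a cycle contributes more than all the other nodes
together. This is hard to arrange on surfaces, because a cycle may wind around a
handle many times and so cost a polynomial factor at every level. We use
divisibility in place of size: the contribution of the top node is divisible by a
\emph{smaller} power of $2$ than every other contribution. Winding is then
harmless, and homology modulo $2$ costs one bit per level.

The second difficulty is to find a component tree in log-space when clique-sums
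of order above three are present. We show that deleting a constant number of
vertices leaves pieces that either have few neighbours, or have bounded genus
once their $3$-separations are shrunk. Such a set can be found by exhaustive
search.

The lower bounds use a disc with many long fingers, each of which can contribute
its weight with either sign. By the pigeonhole principle some fingers cancel, and
small detours along one finger cancel the rest of the disc.

Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:circ} constructs the
weights from a component tree, and Section~\ref{sec:decomp} constructs the tree.
Sections~\ref{sec:polylog} and~\ref{sec:lower} prove Theorems~\ref{thm:polylog}
and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

Input graphs are simple and logarithms have base $2$. For a vertex set $A$, let
$N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $E(A)$
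be the set of edges with an end in $A$. Connected components and spanning forests
are computable in log-space \cite{Rei08}, and we use this freely.

A weight function $w$ on the directed versions of the edges is
\emph{skew-symmetric} if $w(u,v)=-w(v,u)$. The \emph{circulation} $w(Q)$ of a
directed cycle $Q$ is the sum of its edge weights. A bipartite graph inherits
undirected weights by reading each edge from the first side to the second.

\begin{lemma}[\cite{DKR10,TV12}]\label{lem:iso}
If every cycle of a bipartite graph has nonzero circulation, then the inherited
weights are isolating.
\end{lemma}

Adding a constant to the inherited weights makes them positive. It suffices to
construct weights in $\Z^d$, for a constant $d$, such that no cycle has
circulation equal to the zero vector. Indeed, if all entries have absolute value
at most $W$, we can read each vector as a number in base $2nW+1$.

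For embeddings we follow \cite{MT01}. Homology is taken over $\Z_2$. A surface of
genus $h$ has $4^h$ homology classes, and a cycle has class zero exactly when it
separates the surface. The next lemma is Korwar's construction \cite{Kor09}, as
used in \cite{AGGT16}. The one after it adapts the embedding algorithm of
Elberfeld and Kawarabayashi \cite{EK14}. Both are proved in
Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:faces}
Let a connected graph be embedded in an oriented surface, with a chosen root
face. Given polynomially bounded integers for the other faces, one can construct
in log-space skew-symmetric weights that give each of these faces the prescribed
circulation. The oriented boundary of any set of non-root faces then has weight
equal to the sum of their values.
\end{lemma}

\begin{lemma}\label{lem:embed}
For every $g$ there are a constant $h$ and a log-space algorithm that, given a
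connected graph, either outputs an orientable embedding of genus at most $h$ or
fails. It does not fail on graphs of genus at most $g$.
\end{lemma}

\subsection{Clique-Sum}

A \emph{clique-sum} of two graphs identifies a clique of one with an equally large
clique of the other, and may then delete edges of that clique. In a tree
decomposition, the intersections of adjacent bags are the \emph{adhesion sets}.
The \emph{torso} of a bag is the graph it induces, with its adhesion sets made
into cliques. We use two standard facts. A graph is in $\Cg$ if and only if it has
a tree decomposition whose torsos have genus at most $g$. The class $\Cg$ is
closed under taking minors.

\subsection{Component Tree}

For us, a \emph{component tree} of $G$ is a tree in which every edge of $G$ is
placed at a leaf of its own. An inner node $x$ divides $E(G)$ into \emph{parts},
one for each tree edge at $x$. The \emph{boundary} $\partial P$ of a part $P$ is
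the set of vertices incident both with an edge in $P$ and with an edge outside
$P$. The \emph{incidence graph} $I_x$ is the bipartite graph that joins each part
$P$ at $x$ to the vertices of $\partial P$.

\begin{definition}
A component tree is a \emph{$(b,h)$-tree} if every part has at most $b$ boundary
vertices and every inner node $x$ is of one of two kinds.
\begin{itemize}[noitemsep]
\item A \emph{small node} has degree at most $3$.
\item A \emph{surface node} has one designated \emph{outer} part. Every other
part has at most $3$ boundary vertices, and $I_x$ without the outer part comes
with an orientable embedding of genus at most $h$.
\end{itemize}
\end{definition}

A \emph{working tree} of a tree $\T$ is obtained by choosing a node of $\T$ as the
root, and attaching below it working trees of the components that remain when this
node is deleted.

\begin{lemma}[\cite{AGGT16}]\label{lem:working}
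For a tree with $M$ nodes, a working tree of depth $O(\log M)$ can be constructed
in log-space.
\end{lemma}

\section{Nonzero Circulation}\label{sec:circ}

This section proves the following.

\begin{lemma}\label{lem:weights}
Fix $b$ and $h$. Given a graph and a $(b,h)$-tree for it of polynomial size, one
can construct in log-space polynomially bounded weights with nonzero circulation
on every cycle.
\end{lemma}

\subsection{Components of a cycle}

Let $Q$ be a directed cycle of $G$ and $x$ an inner node. We say that $x$
\emph{splits} $Q$ if $Q$ has edges in at least two parts at $x$. The nodes that
split $Q$ are the inner nodes of the smallest subtree containing the edges of $Q$.
So they form a nonempty subtree.

If $x$ splits $Q$, list the parts that $Q$ runs through, together with the
vertices at which it changes part. This gives a closed walk $Q_x$ in $I_x$, the
\emph{projection} of $Q$. Since $Q$ visits each vertex of $G$ at most once, $Q_x$
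repeats no vertex of $G$ and no edge of $I_x$. In particular, it passes at most
once through a part with at most three boundary vertices.

Let $\varphi_x$ be a skew-symmetric weight function on $I_x$. For an edge $uv$ of
$G$ that lies in the part $P$, put
\[
 w_x(u,v)=\varphi_x(u,P)+\varphi_x(P,v),
\]
where a term is $0$ if its vertex is not in $\partial P$. Then $w_x$ is
skew-symmetric. Along $Q$, the two terms at a vertex cancel unless $Q$ changes
part there. Hence
\begin{equation}\label{eq:proj}
 w_x(Q)=\varphi_x(Q_x)\ \text{ if $x$ splits $Q$,}\qquad
 w_x(Q)=0\ \text{ otherwise.}
\end{equation}

\subsection{Weighting Scheme}

For an integer vector $z$, let $\nu(z)$ be the largest $i$ such that $2^i$ divides
every entry of $z$, with $\nu(0)=\infty$. Put $\lambda=\max(16,3b)$.

\begin{lemma}\label{lem:local}
Suppose each part $P$ at $x$ has an integer rank $\rho(P)$ with
$1\le\rho(P)=O(\log n)$, and that for every $i$ at most $2^i$ parts have rank at
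most $i$. Then one can construct in log-space a polynomially bounded $\varphi_x$,
with values in $\Z^{2h+2}$, such that
\[
 \nu\big(w_x(Q)\big)<\lambda\,\rho(P)
\]
for every cycle $Q$ split by $x$ and every part $P$ that contains an edge of $Q$.
\end{lemma}

\begin{proof}
All entries not mentioned below are $0$. If $x$ is small, then $I_x$ has at most
$3b$ edges. Orient them arbitrarily and give them the weights $1,2,4,\dots$ in the
first coordinate. A nonempty signed sum of distinct weights of this kind has
$\nu<3b$.

Let $x$ be a surface node. Treat the at most $b$ edges of $I_x$ at the outer part
in the same way. This settles the cycles that use the outer part. For every other
cycle, $Q_x$ is a simple cycle in the embedded graph. We treat each connected
component of that graph separately.

\emph{Non-separating cycles.} We use parities of crossings, as in \cite{DKTV12}.
Take a spanning tree, and a spanning tree of the dual graph that avoids its edges.
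At most $2h$ edges are left over. The cycles that they close in the dual tree form
a basis of the homology \cite{Epp03}. Use one coordinate for each of these dual
cycles, with weight $\pm1$ on the edges it crosses. A non-separating cycle crosses
one of them an odd number of times, so it has $\nu=0$.

\emph{Separating cycles.} Define the \emph{class} of a face as the minimum of
$\lfloor\log\rho(P)\rfloor$ over the parts $P$ on its boundary. Each part lies on
at most three faces. So the number of faces of class $j$ is at most
$3\cdot2^{2^{j+1}}<2^{8\cdot2^j}$. In the last coordinate, use
Lemma~\ref{lem:faces} to give each non-root face of class $j$ the circulation
$2^{8\cdot2^j}$. These values are polynomially bounded because the ranks are
$O(\log n)$.

A separating $Q_x$ bounds a nonempty set $F$ of non-root faces. Let $j$ be the
least class in $F$, and let $m$ be the number of faces of class $j$ in $F$. Up to
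sign, the last coordinate of $\varphi_x(Q_x)$ is
\[
 m\cdot2^{8\cdot2^j}+\big(\text{a multiple of }2^{16\cdot2^j}\big),
 \qquad 1\le m<2^{8\cdot2^j}.
\]
Thus $\nu<16\cdot2^j$. Every part $P$ on $Q_x$ lies on a face of $F$, so
$2^j\le\rho(P)$.
\end{proof}

\paragraph{Combining the nodes:}
Let $\T$ be the component tree and $M$ its number of nodes, and take the working
tree of Lemma~\ref{lem:working}. For a node $x$, let $\T_x$ be the subtree of $\T$
in which $x$ was chosen as the root. Let $M_x$ be the size of $\T_x$, and put
\[
 a_x=\operatorname{depth}(x)+\lfloor\log(M/M_x)\rfloor=O(\log n),
\]
where the depth is measured in the working tree.

Each component of $\T_x-x$ lies in the direction of its own part $P$ at $x$. If
that component has $\mu$ nodes, put $\rho(P)=1+\lfloor\log(M_x/\mu)\rfloor$. Give
the remaining parts at $x$ the rank $1+\lceil\log M\rceil$. A component of rank at
most $i$ has more than $M_x/2^i$ nodes, and there are fewer than $M$ parts in all.
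So the ranks satisfy the hypothesis of Lemma~\ref{lem:local}. If $y$ lies in the
component in the direction of $P$, then $y$ is deeper than $x$ and $M_y\le\mu$.
Therefore
\begin{equation}\label{eq:gap}
 a_y\ge a_x+\rho(P).
\end{equation}
Our weight function is
\[
 w=\sum_{x\text{ inner}}2^{\lambda a_x}\,w_x .
\]

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $Q$ be a cycle. Among the nodes that split $Q$, let $x$ be one of least depth
in the working tree. These nodes form a subtree of $\T$, so they all lie in
$\T_x$. Let $y\ne x$ be one of them, lying in the direction of the part $P$ at
$x$. Then $Q$ has an edge in $P$. By Lemma~\ref{lem:local} and \eqref{eq:gap},
\[
 \nu\big(2^{\lambda a_x}w_x(Q)\big)<\lambda\big(a_x+\rho(P)\big)
 \le\lambda a_y\le\nu\big(2^{\lambda a_y}w_y(Q)\big).
\]
By \eqref{eq:proj}, the nodes that do not split $Q$ contribute nothing. So the
term of $x$ is nonzero and has smaller $\nu$ than every other term, and
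$w(Q)\neq0$.

There are polynomially many terms, each polynomially bounded. The depths, sizes,
ranks and parts are all obtained by tree traversals. The construction is thus a
composition of a constant number of log-space procedures.
\end{proof}

\section{Clique-sums of bounded genus graphs}\label{sec:decomp}

We now construct a $(b,h)$-tree. The main work is for $3$-connected graphs. Fix
the constants
\[
 r=48\cdot4^g,\qquad c=9r,\qquad k=2c+1 .
\]

\subsection{Shrinking $3$-separations}

Let $G$ be $3$-connected, and let $D$ be a connected vertex set with
$|N(D)|\ge4$. Every nonempty subset of $D$ has at least three neighbours. A
\emph{lump} is a nonempty set $L\subseteq D$ with $|N(L)|=3$. It need not be
connected, but each component of $G[L]$ is adjacent to all of $N(L)$. The next
lemma is a simple form of a phenomenon studied by Grohe \cite{Gro16}.

\begin{lemma}\label{lem:lumps}
Distinct maximal lumps are disjoint, and at most one edge joins them.
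\end{lemma}

\begin{proof}
Let $L\ne L'$ be maximal lumps, so that $|N(L\cup L')|\ge4$. If they intersect,
submodularity gives $|N(L\cup L')|\le3+3-|N(L\cap L')|\le3$, a contradiction. So
they are disjoint, and
$4\le|N(L\cup L')|\le6-|N(L)\cap L'|-|N(L')\cap L|$.
If they are adjacent, both intersections therefore have exactly one vertex.
\end{proof}

The \emph{reduced graph} $G_D$ is obtained from the graph with edge set $E(D)$ by
identifying each maximal lump to one vertex, and discarding loops and repeated
edges. A maximal lump $L$ is the union of all components of $G-N(L)$ that lie in
$D$. So $G_D$ can be computed in log-space by trying all triples of vertices.

\begin{lemma}\label{lem:minor}
Let $J$ be obtained from the graph with edge set $E(D)$ by identifying each member
of some family of disjoint lumps to one vertex. Then $G_D$ is a minor of $J$.
\end{lemma}

\begin{proof}
Each member of the family lies in a maximal lump. For each maximal lump $L$,
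choose one component of $G[L]$ and take its image in $J$. These images are
connected and pairwise disjoint. The chosen component is adjacent to all of
$N(L)$. If $L$ is adjacent to another maximal lump, then only one edge joins them,
so both are connected. Hence the images, together with the vertices outside all
lumps, form a model of $G_D$.
\end{proof}

\subsection{Splitting at a constant number of vertices}

\begin{lemma}\label{lem:split}
Let $G\in\Cg$ be $3$-connected, and let $S$ be a set of at most $k$ vertices.
There is a set $X\supseteq S$ with $|X|\le5k$ such that, for every component $D$
of $G-X$, either $|N(D)|<k$ or $G_D$ has genus at most $g$.
\end{lemma}

\begin{proof}
If $|S|<k$, take $X=S$. So let $|S|=2c+1$. Fix a tree decomposition of $G$ whose
torsos have genus at most $g$, and let $\hat G\supseteq G$ be the union of the
torsos. Until the last paragraph of the proof, components and neighbourhoods refer
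to $\hat G$. A component of $G-X$ has no more neighbours than the component of
$\hat G-X$ that contains it.

Suppose there is a set $Y$ with $|Y|\le c$ such that every component of $\hat G-Y$
contains at most $c$ vertices of $S$. Then $X=S\cup Y$ works, since every
component of $\hat G-X$ has at most $2c$ neighbours.

So assume that for every $Y$ with $|Y|\le c$, some component $K(Y)$ of $\hat G-Y$
contains a majority of $S$. (In the language of \cite{RS91}, $S$ defines a
tangle.) Any two sets $K(Y)$ and $K(Y')$ intersect. Consequently,
\begin{equation}\label{eq:mono}
 K(Y')\cap Y=\emptyset\quad\Longrightarrow\quad K(Y')\subseteq K(Y).
\end{equation}

An adhesion set $A$ is a clique in a graph of genus at most $g$, so $|A|\le c$.
Direct the corresponding tree edge towards the side containing $K(A)$. Let $\beta$
be the bag of a node with no outgoing edge, and let $\tau=\hat G[\beta]$ be its
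torso. For each component $B$ of $\hat G-\beta$ there is an adhesion set
$A\supseteq N(B)$ with $B\cap K(A)=\emptyset$. In particular, $N(B)$ is a clique
of $\tau$ with at least three vertices.

Let $Y\subseteq\beta$ with $|Y|\le c$. Then $K(Y)$ meets $\beta$, since otherwise
it would lie in one such $B$ and miss $K(A)$. A path through $B$ can be shortcut
through the clique $N(B)$. So $K(Y)\cap\beta$ is connected in $\tau$, and every
neighbour of $K(Y)$ is adjacent to $K(Y)\cap\beta$. For the same reason $\tau$ is
connected. Embed $\tau$ cellularly in a surface $\Sigma$ of genus at most $g$.
Below, a \emph{triangle} is a triangle of $\tau$.

\medskip\noindent\textbf{Step 1: avoiding the non-separating triangles.}
Choose a family of at most $r$ non-separating triangles, with vertex set $Y_1$,
such that $K(Y_1)$ is as small as possible. We claim that no non-separating
triangle meets $K(Y_1)$.

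Suppose one does. Adding it to the family gives a strictly smaller component $K'$.
By the choice of the family, no $r$ of our triangles cover $N(K')$. So there are
$r+1$ triangles, and each has a \emph{private} vertex: one that is adjacent to
$K'$ and lies on none of the others. More than $48$ of the triangles have the same
homology class. By the sunflower lemma \cite{ER60}, three of these, $T_1,T_2,T_3$,
have the same pairwise intersections. They therefore form a basis of the cycle
space of their union $Z$.

Let $F$ be the set of faces of $\tau$ in the region of $\Sigma\setminus Z$ that
contains $K'\cap\beta$. Its boundary modulo $2$ is a sum of some of the $T_i$. The
private vertex of $T_i$ is adjacent to $K'\cap\beta$, so some edge $e_i$ of $T_i$
at this vertex has a face of $F$ on one side. For $j\ne i$, the sum $T_i+T_j$
contains $e_i$ and bounds a set of faces, and $F$ lies entirely inside or entirely
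outside that set. So the face on the other side of $e_i$ is not in $F$. The
boundary of $F$ thus contains $e_1,e_2,e_3$, and equals $T_1+T_2+T_3$. But this
sum has the same nonzero class as $T_1$, a contradiction.

\medskip\noindent\textbf{Step 2: hidden vertices.}
A triangle $T$ \emph{hides} a vertex $y$ if $y\notin T\cup K(T)$. A vertex hidden
by no triangle is \emph{visible}. For a hidden $y$, choose a triangle $T_y$ that
hides it with $K(T_y)$ as small as possible.

All vertices of $T_y$ are visible. Suppose instead that $T'$ hides one of them.
Then the clique $T_y$ misses $K(T')$, so $K(T')\subseteq K(T_y)$ by
\eqref{eq:mono}. By $3$-connectivity, each vertex of $T'$ has a neighbour in
$K(T')$. Hence $T'\subseteq K(T_y)\cup T_y$, and $T'$ hides $y$. As $T'\ne T_y$,
some vertex of $T'$ lies in $K(T_y)$. So $K(T')$ is smaller than $K(T_y)$, a
contradiction.

Let $M_y$ be the component of $\hat G-T_y$ containing $y$. Its vertices are
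hidden, and its neighbourhood is $T_y$. So $M_y$ is exactly the component
containing $y$ of the graph induced by the hidden vertices. It contains at most
$c$ vertices of $S$.

Obtain $Y_2$ from $Y_1$ by replacing each hidden vertex $y$ with the vertices of
$T_y$. Then $Y_2\subseteq\beta$ is visible and $|Y_2|\le9r=c$. Put $K=K(Y_2)$. It
misses $Y_1$, so $K\subseteq K(Y_1)$. Hence \emph{every triangle that meets $K$
separates $\Sigma$}. If $y\in K$ is hidden, then $M_y$ avoids $Y_2$, so
$M_y\subseteq K$ and $T_y\subseteq K\cup Y_2$.

\medskip\noindent\textbf{Step 3: the visible vertices of $K$ lie in $\beta$.}
Let $B\subseteq K$ be a component of $\hat G-\beta$. The clique $N(B)$ contains a
vertex $u\in K$. If $N(B)$ is a triangle, then it hides all of $B$, because
$K(N(B))$ meets $\beta$.

Otherwise, take a $4$-clique $R\subseteq N(B)$ containing $u$. Its three triangles
through $u$ are separating, and they span its cycle space. So $R$ divides $\Sigma$
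into four regions, and each of its six edges borders two different regions. Each
region has at least three boundary edges, so each is bounded by a triangle. The
set $K(R)\cap\beta$ lies in one region, bounded by $T$ say, and so $K(R)=K(T)$.
The fourth vertex of $R$ is adjacent to $B$ but not to $K(R)$. Thus $B$ misses
$K(T)$, and $T$ hides all of $B$.

\medskip\noindent\textbf{Step 4: the set $X$.}
Let $X$ consist of $S$, $Y_2$, and the vertices of $T_s$ for every hidden
$s\in S\cap K$. Then $|X|\le5k$, and all hidden vertices of $X$ are in $S$. Let
$\hat D$ be a component of $\hat G-X$.

If $\hat D$ is not in $K$, its neighbours lie in $Y_2\cup(S\setminus K)$, so there
are at most $2c<k$ of them. If $\hat D$ meets $M_s$ for some hidden $s\in S\cap K$,
its neighbours lie in $T_s\cup(S\cap M_s)$, so there are at most $c+3<k$ of them.

In the remaining case, $\hat D\subseteq K$ and all neighbours of $\hat D$ are
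visible. Let $U$ be the set of visible vertices of $\beta$. By Step~3, $U$
contains $N(\hat D)$ and all visible vertices of $\hat D$. Let $y\in\hat D$ be
hidden. Then $M_y\subseteq\hat D$. The triangle $T_y$ meets $K$, since otherwise
$M_y=K$ would miss $K(T_y)$. So $T_y$ separates $\Sigma$. The set
$K(T_y)\cap\beta$ lies on one side, and so the other side contains no vertex of
$U$. As $\tau$ is simple, this side contains no edge of $\tau[U]$ either, and it
is a region of $\Sigma\setminus\tau[U]$ with boundary $T_y$. For each distinct
triangle $T$ arising in this way, place a new vertex in its region and join it to
the vertices of $T$. The resulting graph $J_0$ is embedded in $\Sigma$.

Now return to $G$. Let $D\subseteq\hat D$ be a component of $G-X$ with at least
$k$ neighbours in $G$. For each of the triangles $T$ above, let $W_T$ be the set
of hidden $y\in D$ with $T_y=T$. All neighbours of $W_T$ in $G$ lie in $T$, so
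$W_T$ is empty or a lump. Identifying each $W_T$ to one vertex turns the graph with
edge set $E(D)$ into a subgraph of $J_0$. By Lemma~\ref{lem:minor}, $G_D$ has
genus at most $g$.
\end{proof}

\subsection{Construction of the Component Tree}

\begin{lemma}\label{lem:tree}
Let $h$ be as in Lemma~\ref{lem:embed}. There is a log-space algorithm that, given
a biconnected graph, either outputs a $(5k,h)$-tree for it or fails. It does not
fail on members of $\Cg$.
\end{lemma}

\begin{proof}
First let $G$ be $3$-connected. We build the tree from the top down, in the manner
of \cite{EJT10}. A \emph{state} is a connected vertex set $C$ with $|N(C)|<k$, and
its task is to build the subtree for $E(C)$. The initial state consists of all
vertices but one.

\emph{Processing a state.} Let $S$ consist of $N(C)$ and the least vertex of $C$.
Search for the first set $X$ with $S\subseteq X\subseteq C\cup N(C)$ and
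$|X|\le5k$ that has the following property: for every component $D$ of
$G[C\setminus X]$, either $|N(D)|<k$ or the algorithm of Lemma~\ref{lem:embed}
succeeds on $G_D$. Fail if there is none. If $G\in\Cg$, then the set from
Lemma~\ref{lem:split}, intersected with $C\cup N(C)$, qualifies.

The set $E(C)$ is the disjoint union of the sets $E(D)$ and of single edges with
both ends in $X$. Every union of these pieces has its boundary in $X$. Split off
the pieces one at a time, along a path of small nodes. A single edge becomes a
leaf. A component $D$ with $|N(D)|<k$ becomes a new state. Every other $D$ becomes
a surface node with outer part $E(G)\setminus E(D)$, as follows.

\emph{Surface nodes.} Call a maximal lump of $D$ \emph{big} if it has at least two
vertices. For each big lump $L$, form a part $P_L$ from the edges of $E(L)$ that
do not lead to another big lump. Every remaining edge of $E(D)$ is a part by
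itself, and becomes a leaf.

Obtain a set $Z_L$ from $N(L)$ by replacing each vertex that lies in another big
lump with its neighbour in $L$, which is unique by Lemma~\ref{lem:lumps}. Two
vertices cannot be replaced by the same $s\in L$, since then $L\setminus\{s\}$
would have at most two neighbours. So $|Z_L|=3$, and $\partial P_L\subseteq Z_L$.
Each replacement vertex lies on just two parts, namely $P_L$ and the single edge
to the other lump. Hence the incidence graph without the outer part is a subgraph
of a subdivision of $G_D$, and it inherits the embedding of $G_D$.

Finally, $P_L$ is the disjoint union of single edges inside $Z_L$ and of the sets
$E(C')$, where $C'$ ranges over the components of $G[L\setminus Z_L]$. Split these
off along a path of small nodes. Each $C'$ has $N(C')\subseteq Z_L$ and becomes a
new state.

\emph{Space.} A state is stored as $N(C)$ and the least vertex of $C$, which takes
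$O(\log n)$ bits. Processing one state takes log-space. The states it creates are
disjoint subsets of $C$ that omit its least vertex. So there are at most $n$
states, and those containing a given vertex $v$ form a chain. We can walk down
this chain while storing only the current state. Doing so for every $v$ lists all
states, and hence the whole tree.

\emph{Biconnected graphs.} A biconnected graph can be decomposed in log-space into
its triconnected components \cite{DNTW09}. These are cycles, bonds and
$3$-connected minors of the graph, glued in a tree along pairs of virtual edges.
For a cycle or a bond, split off the edges in order along a path of small nodes.
For the other components use the construction above. For each pair of virtual
edges, delete their two leaves and join the neighbours of these leaves. This
replaces a virtual edge by the subgraph it represents, so it changes no boundary
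and no incidence graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find the first set $A$ of at most $a$ vertices for which the algorithm of
Lemma~\ref{lem:tree} succeeds on every block of $G-A$ that contains a cycle. Such
a set exists by assumption. Applying Lemma~\ref{lem:weights} to each of these
blocks gives nonzero circulation to all cycles that avoid $A$.

Number the edges of $E(A)$ and orient them arbitrarily. In $2a$ new coordinates,
give the $j$-th edge the weight $(1,j,\dots,j^{2a-1})$. A cycle that meets $A$ uses
between $1$ and $2a$ of these edges. Their vectors are linearly independent
(Vandermonde), so its circulation is nonzero. Lemma~\ref{lem:iso} gives the
statement about matchings.
\end{proof}

\section{Polylogarithmic genus}\label{sec:polylog}

Here we combine face weights with the rounds of Fenner, Gurjar and Thierauf. We
need the following fact \cite[Section 3]{FGT16}. If $G'$ is the union of the
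minimum weight perfect matchings of a bipartite graph, then every cycle of $G'$
has circulation zero, and every perfect matching of $G'$ has minimum weight.

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Assume that $n$ is large and that $G$ has a perfect matching. Let $g\le\log^cn$ be
the genus of the embedding. Choose a root face in each component, and let $w_0$
give circulation $1$ to every other face (Lemma~\ref{lem:faces}). Let $G_0$ be the
union of the minimum weight perfect matchings under $w_0$.

The cycle space of $G_0$ has dimension at most $2g$. Otherwise, some nonempty set
of edges of $G_0$ would be the boundary of a set of non-root faces. The oriented
boundary of that set has positive weight. But it is a sum of directed cycles of
$G_0$, each of weight zero.

Delete the edges of $G_0$ that lie on no cycle. What remains is a subdivision of a
simple graph $\Gamma$ with $m=O(g)$ vertices, apart from isolated vertices. We
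measure the lengths of cycles in $\Gamma$. Put $\alpha=\lceil\log n/\log\log n\rceil$.

Suppose that $G_i\subseteq G_0$ has no cycle of length at most $\ell=2\alpha^i$.
This is true for $i=0$. Two vertices of $\Gamma$ are joined in $G_i$ by at most one
path of length at most $\ell/2$. So a cycle of $G_i$ of length at most $\alpha\ell$
is determined by a sequence of $2\alpha$ vertices, and there are at most
$m^{2\alpha}=n^{O(1)}$ such cycles. If the $j$-th edge of $G$ has weight $2^j$,
their circulations are nonzero integers with $O(n^2)$ bits. Some prime
$p=n^{O(1)}$ divides none of these integers \cite{FKS84}. Let $w_{i+1}$ give the
$j$-th edge the weight $2^j\bmod p$, and let $G_{i+1}$ be the union of the minimum
weight perfect matchings of $G_i$ under $w_{i+1}$. Then $G_{i+1}$ has no cycle of
length at most $2\alpha^{i+1}$.

Since $2\alpha^{c+1}>m$, the graph $G_{c+1}$ is a forest. So the lexicographic
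combination of $w_0,\dots,w_{c+1}$ is isolating, and it is polynomially bounded.
The list consists of these combinations for all choices of the $c+1$ primes.

For the $\cl{SPL}$ bound we follow \cite{ARZ99}. For $w$ in the list, let
$f_{w,j}$ be the coefficient of $z^j$ in the determinant of the bi-adjacency matrix
with entries $z^{w(e)}$. If there is no perfect matching, all $f_{w,j}$ vanish. If
there is one, some $f_{w,j}$ is $\pm1$. So the $\cl{GapL}$ function
$1-\prod_{w,j}(1-f_{w,j}^2)$ is the characteristic function of the problem.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix a large integer $t$. For each part of Theorem~\ref{thm:lower} we build a graph,
and derive a contradiction from the assumption that it has weights $w$ with nonzero
circulation and
\begin{equation}\label{eq:small}
 B:=\sum_e|w(e)|\quad\text{satisfies}\quad 4tB+1<2^t .
\end{equation}
Under \eqref{eq:small}, any $t$ integers in $[-2B,2B]$ have two different subsets
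with the same sum. At the end, we subdivide every edge to make the graph bipartite.
This keeps it in its class and at most halves the weight required.

\subsection{Sites and strips}

Our graphs are unions of polygonal curves in a surface, with a vertex at every
endpoint, bend and crossing. If the boundary of an oriented closed disc $R$ is
drawn, then $w(R)$ denotes its circulation. When two compatibly oriented discs are
glued along a boundary arc, their weights add.

A \emph{site} is a rectangle, its \emph{hub}, with $2t$ disjoint rectangles, its
\emph{teeth}, standing on the top side. The top side of a tooth is its \emph{tip}.
The sites are placed in a horizontal row, and all hubs and teeth are drawn. An
\emph{option} of a site is either the empty set, of weight $0$, or the hub together
with any set of teeth. Let $\Delta_s$ be the set of differences between weights of
options of the site $s$. It is symmetric, lies in $[-2B,2B]$, and contains the
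weights of the hub and of each tooth.

A \emph{band} is a piecewise linear embedding of a rectangle
$[0,\ell+1]\times[-2t,2t]$. Each of its two ends runs along the tips of $t$
consecutive teeth. It contains $\ell$ sites, and otherwise avoids all sites. In the
coordinates of the rectangle, the $s$-th of these sites lies over
$[s-\frac14,s+\frac14]$. Its bottom side is at height $0$, and the rest of it is at
heights in $(0,\frac12]$ or at heights in $[-\frac12,0)$.

An \emph{assignment} $\alpha:[\ell]\to[t]$ defines $t$ disjoint \emph{strips} along
the band. Over $[s-\frac14,s+\frac14]$, strip $i$ fills the heights from
$2(i-\alpha(s))-1$ to $2(i-\alpha(s))$, raised by $1$ if the site is at negative
heights. At each end of the band it coincides with the $i$-th tip. In between, it
is interpolated linearly. Thus strip $\alpha(s)$ meets site $s$ exactly in its
bottom side, and no other strip meets that site. We may glue any option of $s$ to
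strip $\alpha(s)$. After choosing options for all the sites, we call the resulting
disjoint discs $F_1,\dots,F_t$ the \emph{fingers}. They carry the orientation of
the band.

To \emph{draw} a band means to draw the boundaries of its strips for all
assignments. Each straight piece depends only on $i$ and on two consecutive values
of $\alpha$. Our bands follow the row of sites and make $O(1)$ turns. So the number
of segments, and hence of vertices, is polynomial in $t$ and the number of sites.

The next lemma is the standard argument with dissociated sets from additive
combinatorics.

\begin{lemma}\label{lem:groups}
There are disjoint sets of sites $D_{i,j}$, for $i\in[t]$ and $j\in[2t+3]$, whose
union $\mathcal E$ has fewer than $5t^3$ members and which have the following
property. Call an integer \emph{cheap} if it lies in $\Delta_s$ for some site
$s\notin\mathcal E$. For all $i$ and $j$, every cheap integer can be written as
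$\sum_{s\in D_{i,j}}z_s$ with $z_s\in\Delta_s$.
\end{lemma}

\begin{proof}
Choose the sets one after another. Each time, among the unused sites, take a
maximal set $D$ with values $z_s\in\Delta_s$ whose subset sums are all different.
By \eqref{eq:small}, $|D|<t$. Adding a value $z$ of any other unused site creates
two equal subset sums, exactly one of which involves $z$. So $z$ is a combination
of the $z_s$ with coefficients in $\{-1,0,1\}$. Each $\Delta_s$ is symmetric and
contains $0$, so this is a sum of the required form.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let a drawn band contain all sites of $\mathcal E$, and let $z_1,\dots,z_m$ be
cheap, with $m\le2t+3$. There are disjoint sets $I_+,I_-\subseteq[t]$ such that,
for every $J\subseteq[m]$, some choice of fingers satisfies
\[
 \sum_{i\in I_+}w(F_i)-\sum_{i\in I_-}w(F_i)=\sum_{j\in J}z_j .
\]
\end{lemma}

\begin{proof}
Assign the sites of $D_{i,j}$ to strip $i$. Assign the other sites arbitrarily and
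give them the empty option. By Lemma~\ref{lem:groups}, for $j\le m$ we can choose
an \emph{old} and a \emph{new} option at each site of $D_{i,j}$, such that switching
all of $D_{i,j}$ from old to new adds $z_j$ to $w(F_i)$. For $j>m$ use empty
options.

With the old options, the $t$ fingers have weights in $[-B,B]$. So two different
sets of fingers have the same total weight. Remove their common members, and name
them $I_+$ and $I_-$ so that $I_+$ is nonempty. Now fix $i\in I_+$ and switch
$D_{i,j}$ for every $j\in J$.
\end{proof}

\subsection{Projective-planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Place $5t^3$ sites along a line of the projective plane. For each site $p$, draw a
band that starts at its first $t$ teeth, follows the line leftwards through all the
other sites, and returns from the right to its last $t$ teeth. The graph has
$t^{O(1)}$ vertices.

Take $p\notin\mathcal E$. Apply Lemma~\ref{lem:cancel} to the band of $p$ and to
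the negatives of the weights of the hub and the $2t$ teeth of $p$. Form a disc $R$
from the hub of $p$, the fingers in $I_+$ attached through their first teeth, and
the fingers in $I_-$ attached through their last teeth. Each finger is attached at
one end only, so $R$ is indeed a disc.

Orient the band to agree with the hub at its start. The line is one-sided, so the
band disagrees with the hub at its other end. Therefore
\[
 w(R)=w(\text{hub})+\sum_{\text{teeth used}}w(\text{tooth})
      +\sum_{i\in I_+}w(F_i)-\sum_{i\in I_-}w(F_i).
\]
Let $J$ correspond to the hub and the teeth used. Then $w(R)=0$, a contradiction.
So \eqref{eq:small} fails, and some weight has absolute value $2^{\Omega(t)}$.
\end{proof}

This does not conflict with \cite{DKTV12}, where a graph on a non-orientable
surface is first replaced by a different graph on an orientable one.

\subsection{Clique-sums of apex graphs}

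\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
We define graphs $\Gamma_i$, each with two terminals. The graph $\Gamma_0$ is a
single edge.

For $i\ge1$, place $t^i+5t^3$ \emph{light} sites in a row in the plane, followed on
the right by $5t^3$ \emph{heavy} sites. Draw a horizontal baseline below the row.
Join the bottom side of each hub to the baseline by a rectangle, its \emph{neck}.
The two lower corners of a neck are its \emph{feet}.

For each pair $p<q$ of light sites, draw a band from the first $t$ teeth of $p$ to
the first $t$ teeth of $q$. It contains all the other sites, and avoids the
baseline and the necks of $p$ and $q$. Explicitly, it runs leftwards through the
sites before $p$, returns above the row, runs rightwards through the sites between
$p$ and $q$, passes above the row again, and runs leftwards through the sites after
$q$.

Add a vertex $x$ adjacent to all left feet, and a vertex $y$ adjacent to all right
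feet and to the left feet of the heavy sites. The terminals are $x$ and the right
end $x'$ of the baseline. Even with an edge $xx'$ added, this graph becomes planar
when $y$ is deleted. Finally, at each heavy site, replace one edge on the left side
of the hub by a copy of $\Gamma_{i-1}$, identifying the ends of the edge with the
terminals.

By induction, $\Gamma_i$ is obtained by $2$-clique-sums of apex graphs and has
$t^{O(i)}$ vertices. A nonempty option of a heavy site now also specifies a path
through the copy, which its boundary follows. Lemmas~\ref{lem:groups}
and~\ref{lem:cancel} hold unchanged.

\emph{Claim. If $w$ has nonzero circulation on $\Gamma_i$ and satisfies
\eqref{eq:small}, then the paths between the terminals take at least
$t^{i(i+1)/2}$ different weights.}

This is clear for $i=0$. For $i\ge1$, take a heavy site $s\notin\mathcal E$, and
let $V_s$ be the set of weights of the paths between the terminals of its copy. By
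induction $|V_s|\ge t^{(i-1)i/2}$. Every element of $V_s-V_s$ is cheap. For a light
site $p$, let $\pi_p$ be the weight of the path that goes from $x$ to the left foot
of $p$, over the neck, and from the right foot to $y$.

We show that $\pi_q-\pi_p$ is not cheap when $p<q$ are light sites outside
$\mathcal E$. Suppose it is, and orient all discs clockwise. Apply
Lemma~\ref{lem:cancel} to the band of $p$ and $q$ and to the following $2t+3$
integers: the negated weights of the hub and first $t$ teeth of $p$, the weights of
the hub and first $t$ teeth of $q$, and $\pi_q-\pi_p$.

Let $R_p$ consist of the hub of $p$ and the fingers in $I_+$, attached through
their teeth at $p$. Let $R_q$ consist of the hub of $q$ and the fingers in $I_-$,
attached through their teeth at $q$. Together with their necks, these are two
disjoint discs standing on the baseline. The paths from $x$ to $y$ that go over
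them are internally disjoint, and have weights $\pi_p+w(R_p)$ and $\pi_q+w(R_q)$.
Let $J$ correspond to the two hubs, the teeth used, and $\pi_q-\pi_p$. Then the two
weights are equal, so the paths form a cycle of circulation zero, a contradiction.

It follows that the sums $\pi_p+v$, over light $p\notin\mathcal E$ and $v\in V_s$,
are all different. There are at least $t^i|V_s|$ of them. Up to one additive
constant, each is the weight of a path between the terminals. This path goes from
$x$ over the neck of $p$ to $y$, then over the neck and hub of $s$, through its
copy, and then along the baseline to $x'$. This proves the claim.

Take $d=\lceil\sqrt{2t/\log t}\,\rceil$. The claim gives at least $2^t>2B+1$
different path weights in $\Gamma_d$, although they all lie in $[-B,B]$. So
\eqref{eq:small} fails for $\Gamma_d$. After padding with isolated vertices,
$\Gamma_d$ has $n=2^{\Theta(\sqrt{t\log t})}$ vertices. Some weight therefore has
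absolute value $2^{\Omega(t)}=n^{\Omega(\log n/\log\log n)}$.
\end{proof}

\section{Discussion}

Log-space isolation for all $H$-free bipartite graphs remains open, and
Theorem~\ref{thm:lower} shows that it cannot come from a single weight function
with nonzero circulation on every cycle. Projective-planar graphs and clique-sums
of apex graphs are the natural first cases. Lists of weight functions, as in
Theorem~\ref{thm:polylog}, may be a way around the lower bounds.

It would also be interesting to know whether Theorem~\ref{thm:main} is the full
reach of the method. If a minor-closed class is closed under $2$-clique-sums and
admits polynomially bounded weights with nonzero circulation, must it be contained
in some $\Cg$? Among complete and complete bipartite excluded minors, $K_{3,4}$ is
the only one for which the results above do not decide whether such weights exist.

\appendix
\section{Skipped proofs}\label{sec:app}

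\begin{proof}[Proof of Lemma~\ref{lem:faces}]
Take a spanning tree of the dual graph, rooted at the root face. For a non-root
face $f$, let $\sigma(f)$ be the sum of the prescribed values in its subtree. Give
the edge between $f$ and its parent the weight $\sigma(f)$, in the direction in
which the boundary of $f$ traverses it. All other edges get weight $0$.

On an oriented surface, the two faces at an edge traverse it in opposite
directions. So the circulation of $f$ is $\sigma(f)$ minus the sum of $\sigma$ over
its children, which is the prescribed value. For the same reason, inner edges cancel
when face boundaries are added. The subtree sums are computed by tree traversal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We use three published results.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For each fixed $e$, one can decide in log-space whether a graph has an
embedding of Euler genus at most $e$, and output one if so \cite{EK14}. This
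embedding may be non-orientable.
\item There are projective-planar graphs of arbitrarily large orientable genus
\cite{ABY63}.
\item If $H$ embeds in a surface other than the sphere, then every graph embedded
in that surface with sufficiently large face-width has an $H$ minor \cite{RS88}.
The \emph{face-width} is the least number of points in which a non-contractible
closed curve meets the graph.
\end{enumerate}

Let $J$ have genus at most $g$. By (a), compute an embedding of Euler genus at most
$2g$, as a rotation system with edge signs. To \emph{split} a vertex is to cut its
rotation into two intervals, and make each interval a vertex. This does not increase
the total Euler genus. We claim that some constant number $s$ of splittings,
depending only on $g$, makes the embedding of every component orientable.

By (b), fix a projective-planar graph $H$ of genus greater than $g$. It embeds in
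every non-orientable surface, and it is not a minor of $J$. By (c), there is a
constant $f$ such that every subgraph of $J$ embedded in a non-orientable surface of
Euler genus at most $2g$ has face-width less than $f$.

Suppose that some component is still non-orientable after $j$ splittings. Deleting
the at most $2j$ vertices produced by the splittings leaves a subgraph of $J$.
Deleting a vertex lowers the face-width by at most one. So the component has
face-width less than $f+2j$. Take a simple non-contractible curve that meets it only
in vertices, and in fewer than $f+2j$ of them. Cutting along this curve amounts to
splitting those vertices. The cut either lowers the Euler genus of the surface, or
divides it between two surfaces that each receive a positive share. So the sum of
the squares of the Euler genera of the components decreases. This can happen at most
$4g^2$ times, which proves the claim.

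The algorithm tries all sequences of at most $s$ splittings, each described by
$O(\log n)$ bits. An embedding is orientable exactly when the vertices can be
$2$-coloured so that the negative edges are those joining different colours. This
can be tested in log-space. When the test succeeds, reverse the rotations in one
colour class to obtain an orientable embedding of total genus at most $g$. Then undo
the splittings by concatenating rotations. Each such step raises the genus by at
most one, so $h=g+s$ suffices. If no embedding or no suitable sequence is found, the
algorithm fails.
\end{proof}

\end{document}
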